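\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[A sharp Margulis-Ruelle inequality]{A sharp Margulis-Ruelle inequality for arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary Riemannian manifold, we bound metric entropy by the sum of the positive Lyapunov exponents plus an explicit defect term, and we show that the bound is attained in every dimension. This removes all geometric hypotheses from the theorem of Liao and Qiu and gives the exact tail condition under which the Margulis-Ruelle inequality holds in their setting.
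\end{abstract}

\maketitle

\section{Introduction}

The Margulis-Ruelle inequality \cite{Ruelle} says that a smooth system cannot produce information faster than its derivative expands. It is the usual way to pass from positive entropy to nonzero Lyapunov exponents, so one would like to know how far it reaches once compactness is given up.

Throughout, $M$ is a second countable Riemannian manifold of dimension $m\ge1$ with distance $d$. It may be noncompact or incomplete, and it may have boundary. Let $f:U\to M$ be a Borel map on a Borel set $U\subset M\setminus\partial M$, and let $\mu$ be an $f$-invariant Borel probability measure with $\mu(U)=1$. The metric entropy $h_\mu(f)$ is the supremum, over finite measurable partitions $\zeta$, of
\[
h_\mu(f,\zeta)=\lim_{n\to\infty}\frac1nH_\mu\Big(\bigvee_{i=0}^{n-1}f^{-i}\zeta\Big).
\]

We always assume that $f$ is differentiable $\mu$-almost everywhere. This means that there is a Borel family of linear maps $D_xf:T_xM\to T_{fx}M$ such that, for $\mu$-a.e.\ $x$, in local charts $f(y)=f(x)+D_xf(y-x)+o(|y-x|)$ as $y\to x$ in $U$. The main case is that of a $C^1$ map on an open set. Write $t^*=\max\{t,1\}$ and $\log^+t=\log t^*$. For a linear map $J$ with singular values $s_i$, put $\|J^\wedge\|=\max_{0\le k\le m}\|J^{\wedge k}\|=\prod_is_i^*$, and let
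\[
\chi(x)=\limsup_{n\to\infty}\frac1n\log\|(D_xf^n)^\wedge\|\in[0,\infty].
\]
If $\log^+\|Df\|\in L^1(\mu)$, then by Oseledets' theorem \cite{Oseledets}, $\chi(x)$ is for a.e.\ $x$ the sum of the positive Lyapunov exponents, counted with multiplicity. The Margulis-Ruelle inequality is
\begin{equation}\label{MR}
h_\mu(f)\le\int\chi\,d\mu .
\end{equation}

It holds for $C^1$ maps of closed manifolds \cite{Ruelle}, and it can fail on noncompact manifolds \cite{Riq1} or in the presence of singularities \cite{AM}. For maps with singularities it was proved by Katok and Strelcyn \cite{KS} on spaces of finite capacity, when the $\vep$-neighborhood of the singular set has measure $O(\vep^a)$. Ara\'ujo and Pacifico \cite{AP} treat non-flat singularities on a compact manifold when the logarithm of the distance to the singular set is integrable. There are also versions for geodesic flows under curvature bounds \cite{Riq2,CR} and for Lusin-Lipschitz maps of the torus \cite{BCJ}.

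For general manifolds, Liao and Qiu \cite{LQ} proved \eqref{MR} under the next two conditions. Fix $x_0\in M$ and let $d_0(x)=\min\{d(x,\partial M),\,1/d(x,x_0)\}$.

\smallskip
(A) {\it Distortion}: $U$ is open, $f$ is $C^1$, and there are $0<\alpha<1$ and $C,a>1$ such that, for $x\in U$, every $y\in B(x,\min\{1,d(x,\partial M)^a\})$ lies in $U$ and satisfies
\[
\big|\|D_xf\|-\|D_yf\|\big|\le C\,d_0(x)^{-a}d(x,y)^\alpha .
\]

(B) {\it Integrability}: $\log^+\|Df\|$, $\log d_0$, $\log\rho_b$ and $\log N_b$ belong to $L^1(\mu)$.
\smallskip

\noindent Here the regular radius $\rho_b(x)\le1$ is the scale below which the exponential maps and their inverses have derivative at most $b$ throughout $\{y:d_0(y)\ge d_0(x)\}$, and $N_b(x)$ is the number of balls of that radius needed to cover this set. Recently Lian and Zhang \cite{LZ} obtained \eqref{MR} for $C^2$ random systems on complete manifolds. They need no covering number, but they assume the integrability of the logarithm of a regular radius, and of $\log^+$ of the suprema of the first and second derivatives over $B(x,1)$.

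We prove an inequality which assumes nothing about the geometry of $M$ or the distortion of $f$. For $0<\vep<1$ define the {\it truncated Lipschitz constant} and the {\it defect} by
\begin{equation}\label{defect}
L_\vep(x)=\sup_{y\in U}\frac{\min\{d(fx,fy),\,\vep\}}{\max\{d(x,y),\,\vep^2\}},
\qquad
\Delta(f,\mu)=\liminf_{\vep\to0}\int\log^+\frac{L_\vep(x)}{\|D_xf\|^*}\,d\mu(x).
\end{equation}
The function $L_\vep$ is Borel, since the supremum can be taken over a countable dense subset of the graph of $f$. Points $y$ with $d(x,y)\ge\vep$ contribute at most $1$ to it, so the integrand in \eqref{defect} tends to $0$ wherever $f$ is differentiable. Thus $\Delta$ measures only a lack of uniform integrability.

\begin{theorem}\label{main}
Let $M$ be any Riemannian manifold. If $\log^+\|Df\|\in L^1(\mu)$, then
\[
h_\mu(f)\le\int\chi\,d\mu+\dim M\cdot\Delta(f,\mu).
\]
\end{theorem}

The defect is easy to estimate under the following condition, which is much weaker than (A).

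\smallskip
(L) {\it Lipschitz bound}: there are Borel functions $L\ge1$ and $0<r\le1$ such that, for $\mu$-a.e.\ $x$, we have $\|D_xf\|\le L(x)$ and $d(fx,fy)\le L(x)\,d(x,y)$ for all $y\in U\cap B(x,r(x))$.

\begin{theorem}\label{lip}
If {\rm(L)} holds with $\log L\in L^1(\mu)$, then
\[
\Delta(f,\mu)\le\liminf_{\vep\to0}\int_{\vep^2}^{\vep}\mu\{r<s\}\,\frac{ds}s\le\liminf_{\vep\to0}|\log\vep|\,\mu\{r<\vep\}.
\]
\end{theorem}

Taking $r=1$, we get \eqref{MR} for every $C^1$ map $f:M\to M$ for which $\log^+\sup_{B(x,1)}\|Df\|$ is integrable. So the deterministic case of the theorem of \cite{LZ} needs neither second derivatives, nor the regular radius, nor completeness. In the setting of \cite{LQ} we obtain the following.

\begin{corollary}\label{cor}
If $f$ satisfies {\rm(A)} and $\log^+\|Df\|\in L^1(\mu)$, then
\[
h_\mu(f)\le\int\chi\,d\mu+\frac{ma}{\alpha}\,\liminf_{\vep\to0}|\log\vep|\,\mu\{d_0<\vep\}.
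\]
In particular, \eqref{MR} holds whenever
\begin{equation}\label{tail}
\liminf_{\vep\to0}|\log\vep|\,\mu\{d_0<\vep\}=0 .
\end{equation}
\end{corollary}

The conditions on $\rho_b$ and $N_b$ have disappeared from (B), and $\log d_0\in L^1(\mu)$ is replaced by the strictly weaker condition \eqref{tail}. The remaining condition in (B) can be dropped as well, if one controls the derivative itself rather than its norm.

\smallskip
(H) {\it H\"older remainder}: there are $0<\alpha\le1$ and a Borel function $0<r\le1$ such that, for $\mu$-a.e.\ $x$, we have $\|D_xf\|\le1/r(x)$, and for each $v\in T_xM$ with $|v|<r(x)$ the point $\exp_xv$ is defined, lies in $U$, and
\[
f(\exp_xv)=\exp_{fx}(D_xf\,v+w)\quad\text{for some $w$ with }|w|\le|v|^{1+\alpha}/r(x).
\]

\begin{theorem}\label{noint}
If {\rm(H)} holds and $|\log\vep|\,\mu\{r<\vep\}\to0$ as $\vep\to0$, then \eqref{MR} holds, whether or not $\log^+\|Df\|$ is integrable.
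\end{theorem}

These results are sharp already on Euclidean space, where we take $x_0=0$.

\begin{theorem}\label{sharp}
Let $m\ge1$ and $h,c>0$.
\begin{enumerate}
\item[(i)] There are a $C^\infty$ map $f:\R^m\to\R^m$ satisfying {\rm(A)} and an ergodic measure $\mu$ such that $Df=\mathrm{Id}$ a.e., $\mu\{d_0<\vep\}\le c/|\log\vep|$ for all small $\vep$, and
\[
h_\mu(f)=m\,\Delta(f,\mu)=h .
\]
Moreover, {\rm(H)} and {\rm(L)} hold with $L=1$ and a function $r$ for which $|\log\vep|\,\mu\{r<\vep\}$ has lower limit $h/m$ and upper limit at most $2h/m$.
\item[(ii)] There are an area-preserving $C^\infty$ diffeomorphism of $\R^2$ satisfying {\rm(A)} and an ergodic measure of entropy $h$, with the same bound on $\mu\{d_0<\vep\}$, such that the derivative is a.e.\ a fixed unipotent matrix.
\item[(iii)] There are a $C^\infty$ map $f:\R^m\to\R^m$ and an ergodic measure $\mu$ satisfying {\rm(B)}, with $Df=\mathrm{Id}$ a.e.\ and $h_\mu(f)=h$.
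\item[(iv)] Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(t)/t\to0$ as $t\to\infty$. There are a $C^\infty$ map $f:\R\to\R$ and an ergodic measure $\mu$, with $f'=1$ a.e.\ and $h_\mu(f)>0$, such that {\rm(L)} holds with $r=1$ and $\psi(\log L)\in L^1(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i), equality occurs in Theorems \ref{main} and \ref{lip} in every dimension and for every finite positive value of the defect. Also, \eqref{tail} is the exact threshold. Namely, given a function $G\ge0$, inequality \eqref{MR} holds for all systems with (A), $\log^+\|Df\|\in L^1(\mu)$ and $\mu\{d_0<\vep\}\le G(\vep)$ for small $\vep$ {\it if and only if} $\liminf_{\vep\to0}|\log\vep|\,G(\vep)=0$. By (ii), the threshold is the same for diffeomorphisms. By (iii), condition (A) cannot simply be omitted, and by (iv), no weaker moment of $\log L$ suffices in Theorem \ref{lip}. We do not claim that the factor $a/\alpha$ in Corollary \ref{cor} is optimal.
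\end{remark}

\begin{remark}
Let $\eta$ be a countable Borel partition of $U$ with $H_\mu(\eta)<\infty$. Theorems \ref{main} and \ref{lip} remain true if $y$ is restricted to the atom $\eta(x)$ in the definition of differentiability, in \eqref{defect} and in (L). We prove them in this form. It covers, for example, every invariant measure of a map with finitely many $C^1$ Lipschitz branches, however concentrated the measure is near the discontinuities.
\end{remark}

The proof in \cite{LQ} uses partitions that are fine on the whole manifold, and this is where the geometry enters. We partition only one small set $K$ inside one chart, and study the first return map to $K$ (Section \ref{partition}). Between returns nothing is counted; we only follow the distance between two orbits. Additive constants are paid once per return, so they vanish as $\mu(K)\to0$. A bad excursion costs at most $m|\log\vep|$, the price of naming an $\vep$-cube of $K$, and this explains \eqref{tail} (Section \ref{estimates}). The examples of Section \ref{examples} use an adding machine to move binary digits from small scales to large ones at exactly the rate which this bound allows.

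The counting of cubes is Ruelle's \cite{Ruelle}. Returns to a good set were used by Ma\~n\'e \cite{Mane}, and in the noncompact case in \cite{Riq2,LZ}. A tail bound of our type is known for infinite interval exchanges with Lebesgue measure: the entropy is at most $\liminf_k\Lambda_k\log k$, where $\Lambda_k$ is the total length of all but the $k$ longest intervals (Blume \cite{Blume}; see \cite[Theorem 4.4.2]{DHV}). Piecewise translations of positive entropy go back to \cite{Kamae,AOW} and underlie the examples of \cite{Riq1}.

\section{Construction of the return map and its partitions}\label{partition}

Choose a Borel set $X\subset U$ of full measure, with $f(X)\subset X$, on which all the almost everywhere hypotheses hold. Since $\|(\cdot)^\wedge\|$ is submultiplicative, $\chi\le\chi\circ f$ on $X$. Hence $\chi$ is a.e.\ constant for an ergodic measure. An ergodic measure with an atom is periodic and has zero entropy. So, until the end of Proposition \ref{key}, we assume that {\it $\mu$ is ergodic and nonatomic, and that the constant $\chi$ is finite.}

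Fix $0<\delta<1$ and put
\[
Z=\sum_{i\ge1}i^{-1-\delta},\qquad c_m=(6\sqrt m)^m+(20\sqrt m)^m .
\]
For some $C_0\ge1$, the set
\[
E=\{x\in X:\ \|(D_xf^n)^\wedge\|\le C_0e^{n(\chi+\delta)}\text{ for all }n\ge1\}
\]
has positive measure. Take a coordinate ball $V$, relatively compact in $M\setminus\partial M$, with $\mu(E\cap V)>0$. We take it so small that normal coordinates, followed by a translation, identify $V$ with a subset of $[0,1)^m$ on which $\frac12d(x,y)\le|x-y|\le2d(x,y)$. Then choose a Borel set $K\subset E\cap V$ of positive measure with
\begin{equation}\label{small}
\mu(K)\big(2\log(4^mC_0c_m)+\log Z\big)\le\delta .
\end{equation}
After removing a null set, every point of $K$ returns to $K$ infinitely often. Let $\tau$ be the first return time and $F=f^\tau:K\to K$ the first return map. It preserves $\nu=\mu|_K/\mu(K)$. We use the formulas of Kac and of Abramov \cite{Abramov}, which extend to noninvertible maps through the natural extension:
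\begin{equation}\label{kac}
\int_K\sum_{j<\tau(x)}\varphi(f^jx)\,d\mu(x)=\int\varphi\,d\mu\quad(\varphi\ge0),
\qquad h_\mu(f)=\mu(K)\,h_\nu(F).
\end{equation}
Let $J(x)$ be the matrix of $D_xf^{\tau(x)}$ in the coordinates of $V$. Since $K\subset E$,
\begin{equation}\label{J}
\|J(x)^\wedge\|\le4^mC_0\,e^{\tau(x)(\chi+\delta)} .
\end{equation}

We define three partitions of $K$. Let $\cR$ be the partition according to the value of $\tau(x)$ and the itinerary $\eta(x),\dots,\eta(f^{\tau(x)-1}x)$. For $0<\vep<1$, let $\xi_\vep$ be the partition by the grid cubes $\vep(k+[0,1)^m)$, $k\in\mathbb Z^m$. Finally, let $\cP_\vep=\xi_\vep\vee\cR$.

\begin{lemma}\label{finite}
We have $H_\nu(\cR)<\infty$. Moreover, $H_\nu(\zeta\mid\xi_\vep)\to0$ as $\vep\to0$ for every countable Borel partition $\zeta$ of $K$ with $H_\nu(\zeta)<\infty$.
\end{lemma}

\begin{proof}
Give the atom $\cR(x)$ the weight $2^{-\tau(x)}\prod_{j<\tau(x)}\mu(\eta(f^jx))$. These weights have sum at most $1$. Gibbs' inequality and \eqref{kac} give $H_\nu(\cR)\le(\log2+H_\mu(\eta))/\mu(K)$.

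Suppose that $\zeta$ is finite. Choose a compact subset of each atom, so that their union $K'$ has measure close to $1$. For small $\vep$ no grid cube meets two of these compact sets, and then
\[
H_\nu(\zeta\mid\xi_\vep)\le H_\nu(\{K',K\setminus K'\})+\nu(K\setminus K')\log\#\zeta .
\]
The right side can be made arbitrarily small. For a general $\zeta$, take a finite coarsening $\zeta'$ with $H_\nu(\zeta\mid\zeta')$ small and use $H_\nu(\zeta\mid\xi_\vep)\le H_\nu(\zeta'\mid\xi_\vep)+H_\nu(\zeta\mid\zeta')$.
\end{proof}

The regular part of $K$ at scale $\vep$ is
\[
G_\vep=\{x\in K:\ |Fy-Fx-J(x)(y-x)|\le\vep\text{ for all }y\in\cP_\vep(x)\}.
\]
It is Borel, since on each atom it is enough to test a countable dense subset of the graph of $F$. By the chain rule, $Fy-Fx-J(x)(y-x)=o(|y-x|)$ as $y\to x$ in $\cR(x)$. So every $x\in K$ belongs to $G_\vep$ for all small $\vep$, and by dominated convergence
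\begin{equation}\label{dom}
\lim_{\vep\to0}\int_{K\setminus G_\vep}\varphi\,d\mu=0\qquad\text{for every }\varphi\in L^1(\mu|_K).
\end{equation}

The next lemma turns a counting bound into an entropy bound.

\begin{lemma}\label{code}
Let $\cP,\cQ$ be countable Borel partitions of $K$, and let $W:K\to[0,\infty)$ be Borel. Suppose that for all $P\in\cP$ and $t\ge0$, the set $P\cap\{W\le t\}$ meets at most $c_me^t$ atoms of $\cQ$. Then
\[
H_\nu(\cQ\mid\cP)\le(1+\delta)\Big(\int W\,d\nu+\log c_m\Big)+\log Z .
\]
\end{lemma}

\begin{proof}
Fix $P$. By the hypothesis, the atoms of $\cQ$ which meet $P$ can be listed as $Q_1,Q_2,\dots$ with $\inf_{P\cap Q_i}W$ nondecreasing. If $x\in P\cap Q_i$ and $t>W(x)$, then $Q_1,\dots,Q_i$ all meet $P\cap\{W\le t\}$. Hence $i\le c_me^{W(x)}$. By Gibbs' inequality with the weights $i^{-1-\delta}/Z$, the contribution of $P$ to $H_\nu(\cQ\mid\cP)$ is at most
\[
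\sum_i\nu(P\cap Q_i)\log(Zi^{1+\delta})\le\int_P\big(\log Z+(1+\delta)(W+\log c_m)\big)\,d\nu .
\]
Now sum over $P$.
\end{proof}

\section{Entropy estimates along returns}\label{estimates}

Call a Borel function $u:K\to[0,|\log\vep|]$ {\it $\vep$-admissible} if
\begin{equation}\label{adm}
u(x)<|\log\vep|,\quad y\in\cR(x),\quad d(x,y)<\vep e^{-u(x)}
\quad\Longrightarrow\quad d(Fx,Fy)\le\vep .
\end{equation}
Nothing is required at the points where $u=|\log\vep|$.

\begin{proposition}\label{key}
If $u_\vep$ is $\vep$-admissible for all small $\vep$, then
\[
h_\mu(f)\le(1+\delta)\Big(\chi+\delta+m\liminf_{\vep\to0}\int_{K\setminus G_\vep}u_\vep\,d\mu\Big)+\delta .
\]
\end{proposition}

\begin{proof}
The partition $\cP_\vep$ has finite entropy by Lemma \ref{finite}. So for every finite partition $\zeta$ of $K$,
\begin{align*}
h_\nu(F,\zeta)&\le H_\nu(\zeta\mid\cP_\vep)+h_\nu(F,\cP_\vep)
\le H_\nu(\zeta\mid\cP_\vep)+H_\nu(F^{-1}\cP_\vep\mid\cP_\vep)\\
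&\le\big[H_\nu(\zeta\mid\xi_\vep)+H_\nu(F^{-1}\cR\mid\xi_\vep)\big]+H_\nu(F^{-1}\xi_\vep\mid\cP_\vep)=:\I+\II .
\end{align*}

{\bf (1) The term $\I$.} It tends to $0$ by Lemma \ref{finite}. As $\II$ does not depend on $\zeta$, we get $h_\nu(F)\le\liminf_{\vep\to0}\II$.

\smallskip
{\bf (2) The term $\II$.} Put $W=\log\|J^\wedge\|$ on $G_\vep$ and $W=m\,u_\vep$ on $K\setminus G_\vep$. Fix $P\in\cP_\vep$ and $t\ge0$. We claim that $F(P\cap\{W\le t\})$ meets at most $c_me^t$ grid cubes.

{\it The regular part.} Suppose that some $x\in P\cap G_\vep$ has $W(x)\le t$, and let $s_i$ be the singular values of $J(x)$. Then $F(P)$ lies within distance $\vep$ of an ellipsoid with semiaxes $\sqrt m\,\vep s_i$. All grid cubes which meet $F(P)$ therefore lie in a box with sides $2\vep(\sqrt m\,s_i+1+\sqrt m)\le6\sqrt m\,\vep s_i^*$. Comparing volumes, their number is at most $(6\sqrt m)^m\|J(x)^\wedge\|\le(6\sqrt m)^me^t$.

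{\it The singular part.} Let $P'=(P\setminus G_\vep)\cap\{W\le t\}$. If $t\ge m|\log\vep|$, we use that all of $K$ meets at most $(2/\vep)^m\le2^me^t$ grid cubes. Otherwise, divide the grid cube containing $P$ into $q^m$ equal subcubes, where
\[
q=\lceil3\sqrt m\,e^{t/m}\rceil\le4\sqrt m\,e^{t/m}.
\]
Let $x,y\in P'$ lie in the same subcube. Then $u_\vep(x)\le t/m<|\log\vep|$ and $d(x,y)\le2\sqrt m\,\vep/q<\vep e^{-u_\vep(x)}$. By \eqref{adm}, $|Fx-Fy|\le2\vep$. So the image of the part of $P'$ in one subcube meets at most $5^m$ grid cubes. In both cases $F(P')$ meets at most $(20\sqrt m)^me^t$ grid cubes, and the claim follows.

By \eqref{J} and \eqref{kac},
\[
\int_KW\,d\mu\le\mu(K)\log(4^mC_0)+\chi+\delta+m\int_{K\setminus G_\vep}u_\vep\,d\mu .
\]
Lemma \ref{code} with $\cP=\cP_\vep$ and $\cQ=F^{-1}\xi_\vep$, together with \eqref{small}, now gives
\[
\mu(K)\,\II\le(1+\delta)\Big(\chi+\delta+m\int_{K\setminus G_\vep}u_\vep\,d\mu\Big)+\delta .
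\]
Abramov's formula finishes the proof.
\end{proof}

To pass to nonergodic measures, we use that $h_\mu(f)$ is the integral of the entropies of the ergodic components of $\mu$ (see \cite{Rokhlin}). Almost every component $\mu'$ gives full measure to $X$, and satisfies $H_{\mu'}(\eta)<\infty$ by concavity.

\begin{proof}[Proof of Theorem \ref{main}]
The integrand in \eqref{defect} is nonnegative and does not depend on $\mu$. By Fatou's lemma along a sequence of scales which realizes $\Delta(f,\mu)$, it suffices to treat the ergodic components. So let $\mu$ be ergodic and nonatomic. We have $\chi\le m\int\log^+\|Df\|\,d\mu<\infty$. Fix $\delta$, construct $K$, and put
\[
u_\vep(x)=\min\Big\{|\log\vep|,\ \sum_{j<\tau(x)}\log^+L_\vep(f^jx)\Big\}.
\]

We check that $u_\vep$ is $\vep$-admissible. Let $x,y$ satisfy the left side of \eqref{adm}. Write $\tau=\tau(x)$ and $\varrho_j=\vep/\prod_{i=j}^{\tau-1}L_\vep(f^ix)^*$. Then
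\[
\vep^2<\varrho_0\le\varrho_1\le\dots\le\varrho_\tau=\vep,\qquad d(x,y)<\varrho_0 .
\]
Suppose that $d(f^jx,f^jy)<\varrho_j$ for some $j<\tau$. Since $f^jy\in\eta(f^jx)$,
\[
\min\{d(f^{j+1}x,f^{j+1}y),\vep\}\le L_\vep(f^jx)\max\{d(f^jx,f^jy),\vep^2\}<\varrho_{j+1}\le\vep .
\]
Hence $d(f^{j+1}x,f^{j+1}y)<\varrho_{j+1}$. By induction $d(Fx,Fy)<\vep$.

Since $\log^+L_\vep\le\log^+\|Df\|+\log^+(L_\vep/\|Df\|^*)$, Kac's formula gives
\[
\int_{K\setminus G_\vep}u_\vep\,d\mu\le\int_{K\setminus G_\vep}\sum_{j<\tau(x)}\log^+\|D_{f^jx}f\|\,d\mu+\int\log^+\frac{L_\vep}{\|Df\|^*}\,d\mu .
\]
The first term on the right tends to $0$ by \eqref{kac} and \eqref{dom}. Proposition \ref{key} yields $h_\mu(f)\le(1+\delta)(\chi+\delta+m\Delta(f,\mu))+\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Separating the cases $d(x,y)<r(x)$ and $d(x,y)\ge r(x)$, we find $L_\vep\le\max\{L,\ \vep/\max\{r,\vep^2\}\}$ a.e. Therefore
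\[
\log^+\frac{L_\vep}{\|Df\|^*}\le\min\Big\{\log L,\ \log^+\frac{L_\vep}{\|Df\|^*}\Big\}+\log^+\frac{\vep}{\max\{r,\vep^2\}} .
\]
The first term on the right tends to $0$ a.e.\ and is dominated by $\log L$, so its integral tends to $0$. The second equals $\int_{\vep^2}^\vep\mathbf 1_{\{r<s\}}\,ds/s$, and Fubini's theorem gives the first inequality. The other holds because $\mu\{r<s\}\le\mu\{r<\vep\}$ for $s\le\vep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $r=\min\{1,d_0\}^{a/\alpha}$ and $L=\|Df\|+C$. By (A), the ball $B(x,r(x))$ lies in $U$, and $\|Df\|\le L(x)$ on it. Each $y$ in this ball is joined to $x$, inside the ball, by curves of length arbitrarily close to $d(x,y)$. So (L) holds. Since $\{r<\vep\}=\{d_0<\vep^{\alpha/a}\}$ for $\vep<1$, the result follows from Theorems \ref{main} and \ref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noint}]
Here $\eta$ is trivial. Put $\varphi=\log(2/r)$. The hypothesis gives $\int\min\{\varphi,T\}\,d\mu=\int_0^T\mu\{\varphi>t\}\,dt=o(\log T)$. By Fatou's lemma, the condition
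\begin{equation}\label{logavg}
\liminf_{T\to\infty}\frac1{\log T}\int\min\{\varphi,T\}\,d\mu=0
\end{equation}
passes to almost every ergodic component. So we may assume that $\mu$ is ergodic and nonatomic, that $\chi<\infty$, and that \eqref{logavg} holds. Fix $\delta$, construct $K$, and for $x\in K$ put
\[
r_j=r(f^jx),\qquad\Pi=\prod_{j<\tau(x)}\frac2{r_j},\qquad\Phi(x)=\frac3\alpha\log\Pi .
\]
Kac's formula gives
\[
\int_0^T\mu(K\cap\{\Phi>t\})\,dt=\int_K\min\{\Phi,T\}\,d\mu\le\frac3\alpha\int\min\{\varphi,T\}\,d\mu ,
\]
so \eqref{logavg} forces
\begin{equation}\label{Phi}
\liminf_{t\to\infty}\,t\,\mu(K\cap\{\Phi>t\})=0 .
\end{equation}

Let $y=\exp_xv_0\in\cR(x)$ with $|v_0|<e^{-\Phi(x)}\le1/\Pi$, and write $\tau=\tau(x)$. Applying (H) repeatedly, we get $f^jy=\exp_{f^jx}v_j$ for $j\le\tau$, where
\[
v_{j+1}=D_{f^jx}f\,v_j+w_j,\qquad|w_j|\le|v_j|^{1+\alpha}/r_j,\qquad|v_j|\le|v_0|\prod_{i<j}\frac2{r_i}.
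\]
The last bound shows that $|v_j|<r_j$ for $j<\tau$, so each step is legitimate. Since $\tau\le\Pi$,
\[
|v_\tau-D_xf^\tau v_0|\le\sum_{j<\tau}|v_j|^{1+\alpha}\prod_{j\le i<\tau}\frac1{r_i}\le\tau\,\Pi^{1+\alpha}|v_0|^{1+\alpha}\le\Pi^3|v_0|^{1+\alpha}\le|v_0| .
\]
Thus $d(Fx,Fy)\le|v_\tau|\le(1+\|D_xf^\tau\|)|v_0|$.

As $V$ is relatively compact in the interior, for small $\vep$ any $x,y\in K$ with $d(x,y)<\vep$ satisfy $y=\exp_xv_0$ with $|v_0|=d(x,y)$. Hence the following function is $\vep$-admissible, where $t=|\log\vep|$:
\[
u_\vep(x)=\begin{cases}\min\{t,\ \log(1+\|D_xf^{\tau(x)}\|)\},&\Phi(x)\le t,\\ t,&\Phi(x)>t.\end{cases}
\]
On $K$ we have $\log(1+\|D_xf^\tau\|)\le\log(2C_0)+\tau(\chi+\delta)$, which is integrable. By \eqref{dom} and \eqref{Phi}, $\liminf_{\vep\to0}\int_{K\setminus G_\vep}u_\vep\,d\mu=0$. Apply Proposition \ref{key} and let $\delta\to0$.
\end{proof}

\section{Construction of extremal examples}\label{examples}

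{\bf (1) A symbolic tower.} Let $\omega\mapsto\omega+1$ be the adding machine on $\{0,1\}^\N$, and let $N(\omega)=\min\{n\ge1:\omega_n=0\}$. Put $\Sigma=\{0,1\}^m$, and let $\mathbb P$ be the uniform product measure on the pairs $(\omega,z)\in\{0,1\}^\N\times\Sigma^\N$. For each $n\ge1$, let $\sigma_n$ be a map which permutes finitely many entries of $z$; these maps are chosen below.

Let $Y$ consist of the levels $\pm n$, $n\ge1$. Level $n$ is the set of $(n,\omega,z)$ with $\omega_1=\dots=\omega_{n-1}=1$. Level $-n$ is the set of $(-n,\omega,z)$ with $\omega_1=\dots=\omega_{n-1}=0$. Define a bijection $T$ of $Y$ by
\begin{align*}
T(n,\omega,z)&=\begin{cases}(n+1,\omega,z),&\omega_n=1,\\(-n,\omega+1,\sigma_nz),&\omega_n=0,\end{cases}\\
T(-n,\omega,z)&=\begin{cases}(-n+1,\omega,z),&n\ge2,\\(1,\omega,z),&n=1.\end{cases}
\end{align*}
We call the part of level $n\ge1$ where $\omega_n=0$ the $n$-th {\it turning set}. The map $T$ preserves the probability measure $\hat\mu$ which equals $\mathbb P/4$ on each level. The levels $\pm n$ together have mass $2^{-n}$, and the $n$-th turning set has mass $2^{-n-2}$. The system is a tower over level $1$, with first return map
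\[
S(\omega,z)=(\omega+1,\sigma_{N(\omega)}z).
\]
By Abramov's formula, $h_{\hat\mu}(T)=h_{\mathbb P}(S)/4$.

\begin{lemma}\label{fresh}
Let $b,q\ge1$ be integers. Suppose that, along the $S$-orbit of $(0,z)$, the entries occupying the first $b$ places at the times $0,q,2q,\dots$ all come from different places of $z$. Then $h_{\hat\mu}(T)\ge mb\log2/(4q)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the partition by $(z_1,\dots,z_b)$, and fix $k\ge1$. If $\omega$ has infinitely many zeros, a long enough truncation of $\omega$ is an integer $j\ge0$ with $N(\omega+i)=N(j+i)$ for $0\le i<kq$. So, given $\omega$, the partition $\bigvee_{i<kq}S^{-i}\zeta$ determines at least $kb$ different entries of $z$. Its entropy is therefore at least $kbm\log2$. Divide by $kq$ and let $k\to\infty$.
\end{proof}

The factor of $(T,\hat\mu)$ obtained by forgetting $z$ is a tower over the adding machine, so it is ergodic. Almost every ergodic component of $\hat\mu$ thus has the same projection to this factor. Hence {\it there is an ergodic measure which satisfies any given finite lower bound on entropy that $\hat\mu$ satisfies, and which gives the same masses to the levels and to the turning sets.}

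\smallskip
{\bf (2) A smooth realization.} Let $\theta=2h/(m\log2)$ and $b_n=\lfloor\theta2^n\rfloor$, so that $2b_n\le b_{n+1}$. Let $\sigma_n$ exchange the blocks $(z_1,\dots,z_{b_n})$ and $(z_{b_n+1},\dots,z_{2b_n})$.

\begin{lemma}\label{lower}
With this choice, $h_{\hat\mu}(T)\ge h$.
\end{lemma}

\begin{proof}
Fix $k$ with $b_k\ge1$, and follow the $S$-orbit of $(0,z)$. We prove two statements by induction on $n\ge k-1$: up to time $2^n-1$, only the first $b_{n+1}$ entries are permuted, and the entries seen in the first $b_k$ places at multiples of $2^{k-1}$ are all different. Both are clear for $n=k-1$. The step from time $2^n-1$ to time $2^n$ applies $\sigma_{n+1}$. It fills the first $b_{n+1}$ places with entries which have never been there, and it moves only the first $2b_{n+1}\le b_{n+2}$ entries. The next $2^n-1$ steps repeat the permutations of the first $2^n-1$ steps. This completes the induction.

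Lemma \ref{fresh} gives $h_{\hat\mu}(T)\ge mb_k2^{-k-1}\log2$, which tends to $h$ as $k\to\infty$.
\end{proof}

Merge $\omega$ and $z$ into one sequence $\mathbf s\in\Sigma^\N$, by writing $(\omega_k,\dots,\omega_k)$ in place $k^2$ and the entries of $z$, in order, in the other places. Put
\[
l_p=\frac{2^{-p}}{p+1},\qquad\pi(\mathbf s)=\sum_{p\ge1}(l_{p-1}-l_p)\,\mathbf s_p\in[0,1]^m,\qquad\gamma_p=l_{p-1}-2l_p=\frac{2^{1-p}}{p(p+1)} .
\]
If two sequences differ within the first $p$ places, their images are at distance at least $\gamma_p$. Let $R_1\ge5$ and $R_{n+1}\ge R_n+5$, and embed $Y$ in $\R^m$ by
\[
(\pm n,\omega,z)\mapsto\pm R_ne_1+\pi(\mathbf s).
\]

A {\it cylinder of length $p$} is a subset of one level given by prescribing $\mathbf s_1,\dots,\mathbf s_p$. Let $p_n$ be the least integer $p\ge n^2$ such that the first $p$ places contain $z_1,\dots,z_{2b_n}$. Then $p_n$ is nondecreasing and $p_n=(1+o(1))\theta2^{n+1}$. Cut the $n$-th turning set into cylinders of length $p_n$, and the rest of the levels $\pm n$ into cylinders of length $n^2$. Call these cylinders {\it pieces}.

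On a piece $Q$ of length $p$, the map $T$ changes only the level and the first $p$ places. So it is a translation by a vector $v_Q$, and $TQ$ is again a cylinder of length $p$. The distance from $Q$ to $Y\setminus Q$ is at least $\gamma_p$. By mollifying an indicator function we obtain a $C^\infty$ function $\beta_Q$ which equals $1$ on the $\gamma_p/9$-neighborhood of $Q$, vanishes outside the $\gamma_p/3$-neighborhood, and satisfies $\|D^j\beta_Q\|\le C_j\gamma_p^{-j}$. The supports of these functions are disjoint and form a locally finite family. Hence
\[
f(x)=x+\sum_Q\beta_Q(x)\,v_Q
\]
is a $C^\infty$ extension of $T$, and it is the identity on $B(0,3)$. Let $\mu$ be an ergodic measure as in part (1), with $h_\mu(f)\ge h$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $r=\gamma_p/9$ on each piece of length $p$. For $x\in Y$, the map $f$ is a translation on $B(x,r(x))$. So $Df=\mathrm{Id}$ on $Y$, $\chi=0$ a.e., and (H) and (L) hold with $L=1$. Let $\vep_n=\gamma_{p_n}/9$. A piece with $r<\vep_n$ lies either in a turning set of index $j>n$, or on a level $\pm j$ with $j^2>p_n$. Thus
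\[
\mu\{r<\vep_n\}\le2^{-n-2}+2^{1-\sqrt{p_n}},\qquad|\log\vep_n|=(1+o(1))\,p_n\log2=(1+o(1))\,2^{n+2}\frac hm .
\]
Theorems \ref{main} and \ref{lip} now give
\[
h\le h_\mu(f)\le m\,\Delta(f,\mu)\le m\liminf_{\vep\to0}|\log\vep|\,\mu\{r<\vep\}\le h ,
\]
so all these are equalities. For $\vep_{n+1}<\vep\le\vep_n$ we also have
\[
|\log\vep|\,\mu\{r<\vep\}\le|\log\vep_{n+1}|\,\mu\{r<\vep_n\}\le2h/m+o(1).
\]
None of this depends on the choice of the $R_n$.

\smallskip
(i) Take $R_n=5n+\exp(c\,2^{n-2})$. Then $R_{n+1}\le R_n^2$ and $|\log\gamma_{p_n}|=O(\log R_n)$. For a piece $Q$ on a level $\pm n$, the vector $v_Q$ and the first two derivatives of $\beta_Q$ are therefore bounded by a fixed power of $R_n$. So $f$, $Df$ and $D^2f$ grow at most polynomially. Any smooth map which is linear on $B(0,2)$ and has polynomially growing second derivative satisfies (A). Indeed, the left side of (A) vanishes for $|x|\le1$, and for $|x|>1$ we use the mean value inequality and $d_0(x)^{-a}=|x|^a$ with $a$ large.

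Given a large $R$, let $n$ be the least integer with $R_n+\sqrt m>R$. Then $\log R\le c\,2^{n-1}$, and
\[
\mu\{|x|>R\}\le\sum_{j\ge n}2^{-j}=2^{1-n}\le c/\log R .
\]
This is the required bound on $\mu\{d_0<1/R\}$.

\smallskip
(ii) Take $f$ from (i) with $m=1$. The images of the pieces form a partition of $Y$ into cylinders, and those on the levels $\pm n$ have length at most $p_{n+1}$. So the same construction extends $T^{-1}$ to a $C^\infty$ map $g$ which is the identity on $(-3,3)$ and grows polynomially together with $g'$ and $g''$. Put
\[
\Psi(x,y)=\big(f(x)+y,\ g(f(x)+y)-x\big).
\]
This is the composition of the area-preserving diffeomorphisms $(x,y)\mapsto(f(x)+y,-x)$ and $(x,y)\mapsto(x,y+g(x))$. It is linear on $B(0,2)$ and its second derivative grows polynomially, so it satisfies (A). For $x\in Y$ we have $\Psi(x,0)=(Tx,0)$ and $D_{(x,0)}\Psi=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The measure $\mu\times\delta_0$ has the required properties.

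\smallskip
(iii) Take $R_n=5n$. On $\R^m$ we have $\rho_b=1$ and $N_b(x)=O((1+|x|)^m)$. Since $|x|\ge4$ on $Y$ and $\sum_n2^{-n}\log R_n<\infty$, condition (B) holds.

\smallskip
(iv) We use the tower of part (1) with $m=1$, but with other permutations and another embedding. Choose $1=n_1<n_2<\cdots$ so that the numbers $q_i=2^{n_i-1}$ satisfy $\sum_i\psi(9q_i)/q_i<\infty$. For $n_i\le n<n_{i+1}$, let $\sigma_n$ rotate the first $q_{i+1}$ entries of $z$ cyclically by $q_i$ places to the left.

Along the $S$-orbit of $(0,z)$, up to time $q_i-1$, only the first $q_i$ entries are permuted, and each of them is in the first place exactly once. This follows by induction on $i$. A run of length $q_{i+1}$ consists of $q_{i+1}/q_i$ runs of length $q_i$, and between two consecutive ones a rotation brings the next untouched block of $q_i$ entries to the front. Lemma \ref{fresh} with $b=q=1$ gives $h_{\hat\mu}(T)\ge\frac14\log2$. Choose an ergodic $\mu$ with this bound, as in part (1).

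To embed $Y$, write $\omega_k$ in place $2k-1$ and $z_k$ in place $2k$, and take $l_p=3^{-p}$ and $R_n=5n$. Two points of one level whose sequences first differ in place $p$ are then at distance between $3^{-p}$ and $3^{1-p}$. Let them lie on level $n$, where $n_i\le n<n_{i+1}$. If $p<2n$, we use that their images are at distance at most $10n+6$. If $p\ge2n$, their images lie on one level and agree in all places up to $p-1-2q_i$. So $T$ is Lipschitz on level $n$ with constant $\ell_n=16n\,9^{n+q_i}$. On level $-n$ it is a translation.

Each level is a finite union of cylinders of a common length on which $Tx-x$ is constant, and their convex hulls are disjoint intervals. Extend $Tx-x$ as a constant over each of these intervals. Across each gap between two consecutive intervals of a level, interpolate smoothly, keeping the function constant near the ends and its slope at most twice the mean slope in absolute value. Keep it constant up to distance $1$ beyond both ends of the level, and interpolate smoothly between levels. This gives a $C^\infty$ extension $f$ of $T$, with $f'=1$ on $Y$ and $|f'|\le2\ell_n+3$ within distance $1$ of the levels $\pm n$. So (L) holds with $r=1$ and $\log L\le9\max\{n,q_i\}$ on these levels. Finally,
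\[
\int\psi(\log L)\,d\mu\le\sum_n2^{-n}\psi(9n)+\sum_i\frac{\psi(9q_i)}{q_i}<\infty .\qedhere
\]
\end{proof}

\end{document}
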